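\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fb}{\bm{f}_{\mathrm{b}}}
\newcommand{\Hs}{\bm{H}_{\sigma}}
\newcommand{\Vs}{\bm{V}_{\sigma}}
\newcommand{\Cs}{\bm{C}^{\infty}_{0,\sigma}(\Omega)}
\newcommand{\Hn}{H^2_{\mathbf{n}}(\Omega)}
\newcommand{\thb}{\theta_{\mathrm{b}}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}

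\begin{document}

\title{A Short Proof of the Existence of Global Weak Solutions to a Navier--Stokes--Cahn--Hilliard System with Thermo-induced Marangoni Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a Navier--Stokes--Cahn--Hilliard system with unmatched densities and a singular potential, coupled to a convective heat equation through buoyancy and a temperature-dependent surface tension. Chen and Wu proved that it has global weak solutions, uniformly bounded in time, in two and three dimensions. We give a short, self-contained proof of their theorem. Since the phase-field variable is bounded, the whole capillary stress is of lower order than the dissipation, and its cancellation against the transport term is not needed. The equations can therefore be solved one after another: a time step consists of a convex minimization and two linear problems. The proof uses no fixed point theorem and no regularization of the data, and it applies to viscosity, mobility and thermal diffusivity that are merely continuous and positive.
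\end{abstract}

\section{Introduction}

The tension of an interface between two fluids usually drops as the temperature rises. An unevenly heated interface therefore carries a tangential stress, which drags the neighboring fluid toward its colder part. This is the thermo-induced Marangoni effect. Diffuse-interface models describe it by means of an order parameter that changes smoothly across a thin layer, and they remain meaningful when droplets merge or break up \cite{AMW,SLX,GLW}.

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded domain. We are concerned with the following system, studied by Chen and Wu \cite{CW}:
\begin{align}
&\partial_t(\rho(\phi)\bu)+\Div\big(\bu\otimes(\rho(\phi)\bu+\bJ)\big)-\Div(2\nu(\phi,\theta)D\bu)+\nabla P
=-\Div\bm{\sigma}+\fb(\phi,\theta),\label{NS}\\
&\Div\bu=0,\\
&\partial_t\phi+\bu\cdot\nabla\phi=\Div(m(\phi,\theta)\nabla\mu),\label{CH}\\
&\mu=-\Delta\phi+W'(\phi),\label{MU}\\
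&\partial_t\theta+\bu\cdot\nabla\theta=\Div(\kappa(\phi,\theta)\nabla\theta),\label{HEAT}
\end{align}
in $\Omega\times(0,\infty)$, together with
\begin{align}
&\bu=\bm{0},\quad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0,\quad\theta=\thb
&&\text{on }\partial\Omega\times(0,\infty),\\
&(\bu,\phi,\theta)|_{t=0}=(\bu_0,\phi_0,\theta_0)&&\text{in }\Omega.\label{IC}
\end{align}
The unknowns are the volume-averaged velocity $\bu$, the pressure $P$, the phase-field variable $\phi\in[-1,1]$, the chemical potential $\mu$ and the relative temperature $\theta$. We write $D\bu=\frac12(\nabla\bu+\nabla\bu^T)$. The density, the diffusive mass flux and the buoyancy force are
\begin{equation}\label{laws1}
\begin{gathered}
\rho(\phi)=\frac{\rho_2-\rho_1}{2}\phi+\frac{\rho_1+\rho_2}{2},\qquad
\bJ=-\frac{\rho_2-\rho_1}{2}m(\phi,\theta)\nabla\mu,\\
\fb(\phi,\theta)=-\rho(\phi)(1-\alpha\theta)g\mathbf{e}_d,
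\end{gathered}
\end{equation}
where $\mathbf e_d$ is the last coordinate vector. The capillary stress and the surface tension coefficient are
\begin{equation}\label{laws2}
\bm{\sigma}=\lambda(\theta)\nabla\phi\otimes\nabla\phi+\lambda(\theta)\Big(\frac12|\nabla\phi|^2+W(\phi)\Big)\mathbb{I}_d,
\qquad \lambda(\theta)=\lambda_0(a-b\theta).
\end{equation}
The potential $W$ is singular, the model case being
\[
W(s)=\frac A2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{A_c}{2}s^2,\qquad 0<A<A_c.
\]

At constant temperature and without gravity, \eqref{NS}--\eqref{MU} is the model of Abels, Garcke and Gr\"un \cite{AGG}. Its global weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}. They used an implicit time discretization, solved by the Leray--Schauder theorem and the description of the subdifferential of the free energy in \cite{AW}. This method is still the standard one for a variable mobility; see \cite{Stange} for a recent application. Semi-Galerkin schemes, also based on a fixed point argument, have been used for a constant mobility \cite{Giorgini}. For Marangoni flows with matched densities we refer to \cite{WX,Wu} in the Allen--Cahn case and to \cite{Chen} in the two-dimensional Cahn--Hilliard case. The existence theorem for the full problem \eqref{NS}--\eqref{IC} is \cite[Theorem 2.1]{CW}, and its proof extends the method of \cite{ADG}.

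In this paper we prove that theorem again, by a shorter argument and under weaker assumptions (see Theorem \ref{main}). The schemes of \cite{ADG,CW} are designed so that the work of the Korteweg force $\mu\nabla\phi$ cancels the transport term of \eqref{CH} in the energy balance. This makes the new velocity and the new chemical potential depend on each other, and much of the proof goes into solving the resulting nonlinear system. Our starting point is that the cancellation can be dispensed with. Put
\begin{equation}\label{energies}
E(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+W(\phi)\Big)\dd x,\qquad
K(\bu,\phi)=\frac12\int_\Omega\rho(\phi)|\bu|^2\dd x .
\end{equation}
Since $\phi$ and $\theta$ are bounded, testing \eqref{CH} by $\mu$ and \eqref{NS} by $\bu$ formally gives
\begin{equation}\label{formal}
\frac{\mathrm d}{\mathrm dt}E+c\|\nabla\mu\|_{L^2}^2\leqslant C\|\bu\|_{L^2}^2,\qquad
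\frac{\mathrm d}{\mathrm dt}K+c\|\nabla\bu\|_{L^2}^2\leqslant C\big(1+\|\nabla\phi\|_{L^4}^4\big).
\end{equation}
On the other hand, \eqref{MU} and $|\phi|\leqslant1$ imply
\begin{equation}\label{keyintro}
\|\nabla\phi\|_{L^4}^4\leqslant C\big(1+\|\nabla\mu\|_{L^2}^{4/3}\big).
\end{equation}
As $4/3<2$, the second inequality in \eqref{formal} plus a small multiple of the first is a closed dissipative estimate. It survives when \eqref{CH} is solved with the velocity of the previous time step. We may thus compute $(\phi,\mu)$, then $\bu$, then $\theta$. The first comes from a convex minimization, and the other two from linear equations.

The closest antecedent of this observation is in \cite{CW} itself. In the proof of Proposition 3.1 there, the temperature-dependent part of the stress is controlled by the two inequalities from which we derive \eqref{keyintro}. What we add is to treat the entire stress in this way, to weight the two energies differently, and to decouple the construction as a result. Decoupled schemes for isothermal models are well known in numerical analysis \cite{Minjeaud,GT,GGM}; those cited here correct the transport velocity in order to keep the physical energy law. Our remaining ingredients are classical. They are the convex splitting of $W$ \cite{ES,Eyre}, the use of the discrete mass balance in the kinetic energy estimate \cite{ADG,GK}, $L^p$-estimates for monotone nonlinearities \cite{BS,AW}, the bound on the mean of $\mu$ \cite{KNP,MZ}, the $L^4_tH^2_x$-estimate for $\phi$ \cite{GGW}, Stampacchia's truncation for $\theta$ as in \cite{LB,CW}, and Hopf's compactness argument \cite{Hopf}. We prove each of them in the form needed.

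\smallskip
\textit{Plan of the paper.} Section \ref{sec:main} fixes the notation and states the theorem. Section \ref{sec:proof} contains its proof.

\section{Main Results}\label{sec:main}

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, also for vectors and matrices, and $\overline f$ for the mean of $f$ over $\Omega$. We set $Q_T=\Omega\times(0,T)$ and $\Hn=\{f\in H^2(\Omega):\partial_{\mathbf n}f=0\text{ on }\partial\Omega\}$. Our conventions for matrices are $(\bu\otimes\bv)_{ij}=u_iv_j$ and $(\nabla\bv)_{ij}=\partial_jv_i$. For a Banach space $B$, the space $L^q_{\uloc}([0,\infty);B)$ is defined by the norm $\sup_{t\geqslant0}\|f\|_{L^q(t,t+1;B)}$, and $H^1_{\uloc}$ is defined likewise. The symbol $C_w$ indicates weak continuity. An exponent $p$ is called \emph{admissible} if $2\leqslant p<\infty$ when $d=2$, and $2\leqslant p\leqslant6$ when $d=3$. In this case $H^1(\Omega)\hookrightarrow L^p(\Omega)$.

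Let $\Cs$ be the space of smooth, compactly supported, divergence-free fields, and let $\Hs$ and $\Vs$ be its closures in $L^2$ and $H^1$. Then $(\bv,\nabla\zeta)=0$ for $\bv\in\Hs$ and $\zeta\in H^1(\Omega)$, and
\begin{equation}\label{Korn}
2\|D\bv\|^2=\|\nabla\bv\|^2,\qquad\|\bv\|\leqslant C_P\|\nabla\bv\|,\qquad\forall\,\bv\in\Vs.
\end{equation}
Apart from basic functional analysis and Sobolev space theory, we use two facts about bounded $C^2$-domains. The first is the Gagliardo--Nirenberg inequality \cite{Nirenberg}
\begin{equation}\label{GN}
\|\nabla z\|_{L^4}^2\leqslant C\|z\|_{L^\infty}\|z\|_{H^2},\qquad\forall\,z\in H^2(\Omega).
\end{equation}
The second is regularity for the Neumann Laplacian \cite[Section 2.4]{Grisvard}. If $p$ is admissible, $f\in L^p(\Omega)$, and $z\in H^1(\Omega)$ satisfies $(\nabla z,\nabla\eta)=(f,\eta)$ for all $\eta\in H^1(\Omega)$, then $z\in\Hn$, $-\Delta z=f$, and
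\begin{equation}\label{Neumann}
\|z\|_{W^{2,p}}\leqslant C\big(\|\Delta z\|_{L^p}+\|z\|_{L^p}\big).
\end{equation}

\subsection{Statement of results}

We work under the following assumptions.
\begin{itemize}
\item[$\mathbf{(A0)}$] $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^2$.
\item[$\mathbf{(A1)}$] The functions $\nu,m,\kappa:\mathbb R^2\to(0,\infty)$ are continuous.
\item[$\mathbf{(A2)}$] $W\in C([-1,1])\cap C^2(-1,1)$, $\lim_{s\to\pm1}W'(s)=\pm\infty$, and $W''\geqslant-c_W$ for some $c_W>0$.
\item[$\mathbf{(A3)}$] The laws \eqref{laws1}--\eqref{laws2} hold with positive constants $\rho_1,\rho_2,\lambda_0,a,b,\alpha,g$.
\end{itemize}

\begin{theorem}\label{main}
Assume $\mathbf{(A0)}$--$\mathbf{(A3)}$. Let $\bu_0\in\Hs$, let $\phi_0\in H^1(\Omega)$ with $\|\phi_0\|_{L^\infty}\leqslant1$ and $|\overline{\phi_0}|<1$, and let $\theta_0\in L^\infty(\Omega)$, $\thb\in H^{\frac12}(\partial\Omega)\cap L^\infty(\partial\Omega)$. Then problem \eqref{NS}--\eqref{IC} has a global weak solution $(\bu,\phi,\mu,\theta)$ in the following sense. For every admissible $p$,
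\begin{align*}
&\bu\in L^\infty(0,\infty;\Hs)\cap L^2_{\uloc}([0,\infty);\Vs)\cap C_w([0,\infty);\Hs),\\
&\phi\in L^\infty(0,\infty;H^1(\Omega))\cap L^4_{\uloc}([0,\infty);\Hn)\cap L^2_{\uloc}([0,\infty);W^{2,p}(\Omega)),\\
&\phi\in H^1_{\uloc}([0,\infty);(H^1(\Omega))')\cap C_w([0,\infty);H^1(\Omega)),\qquad|\phi|<1\ \text{ a.e. in }\Omega\times(0,\infty),\\
&\mu\in L^2_{\uloc}([0,\infty);H^1(\Omega)),\qquad W'(\phi)\in L^2_{\uloc}([0,\infty);L^p(\Omega)),\\
&\theta\in L^2_{\uloc}([0,\infty);H^1(\Omega))\cap H^1_{\uloc}([0,\infty);H^{-1}(\Omega))\cap C([0,\infty);L^2(\Omega)).
\end{align*}
With $\bJ$ given by \eqref{laws1}, the identities
\begin{align}
&\int_0^\infty\Big[-(\rho(\phi)\bu,\partial_t\bv)-\big(\bu\otimes(\rho(\phi)\bu+\bJ),\nabla\bv\big)+(2\nu(\phi,\theta)D\bu,D\bv)\Big]\dd t\notag\\
&\qquad=\int_0^\infty\Big[\lambda_0a(\mu\nabla\phi,\bv)-\lambda_0b(\theta\nabla\phi\otimes\nabla\phi,\nabla\bv)+(\fb(\phi,\theta),\bv)\Big]\dd t,\label{weaku}\\
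&\int_0^\infty\Big[-(\phi,\partial_t\zeta)-(\phi\bu,\nabla\zeta)+(m(\phi,\theta)\nabla\mu,\nabla\zeta)\Big]\dd t=0,\label{weakphi}\\
&\int_0^\infty\Big[-(\theta,\partial_t\xi)-(\theta\bu,\nabla\xi)+(\kappa(\phi,\theta)\nabla\theta,\nabla\xi)\Big]\dd t=0\label{weaktheta}
\end{align}
hold for all $\bv\in C_0^\infty(0,\infty;\Cs)$, $\zeta\in C_0^\infty(0,\infty;C^\infty(\overline\Omega))$ and $\xi\in C_0^\infty(0,\infty;C_0^\infty(\Omega))$. Equation \eqref{MU} holds a.e. in $\Omega\times(0,\infty)$, the initial conditions \eqref{IC} hold a.e. in $\Omega$, and $\theta=\thb$ a.e. on $\partial\Omega\times(0,\infty)$. Finally, a.e. in $\Omega\times(0,\infty)$,
\begin{equation}\label{maxp}
\theta_*:=\min\Big\{\operatorname*{ess\,inf}_\Omega\theta_0,\operatorname*{ess\,inf}_{\partial\Omega}\thb\Big\}\leqslant\theta\leqslant
\theta^*:=\max\Big\{\operatorname*{ess\,sup}_\Omega\theta_0,\operatorname*{ess\,sup}_{\partial\Omega}\thb\Big\}.
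\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{CW}, where $\partial\Omega\in C^3$, $\nu,m\in C^1$, $\kappa\in C^2$ and $\thb\in H^{\frac52}(\partial\Omega)\subset C(\partial\Omega)$. The potentials considered there satisfy $\mathbf{(A2)}$. The $L^p$-bound is stated there for $W'(\phi)+2c_W\phi$, which is equivalent because $|\phi|\leqslant1$. The two-dimensional regularity and uniqueness result \cite[Theorem 2.2]{CW}, which needs further hypotheses, is a separate statement and is not treated here.
\end{remark}

\section{Existence of Global Weak Solutions}\label{sec:proof}

\subsection{Preliminaries}

Subtracting an affine function from $W$ shifts $\mu$ by a constant. This does not affect \eqref{weaku}--\eqref{weaktheta}, since $(\nabla\phi,\bv)=0$. We therefore assume $W(0)=W'(0)=0$, so that
\[
F(s):=W(s)+\frac{c_W}{2}s^2
\]
is convex and nonnegative on $[-1,1]$. We put $F'(s)=\pm\infty$ for $\pm s\geqslant1$ and define $F_n:\mathbb R\to\mathbb R$ by
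\[
F_n(0)=0,\qquad F_n'=\max\{-n,\min\{F',n\}\},\qquad n=1,2,\dots
\]
The function $F_n'$ is bounded, nondecreasing and Lipschitz. Moreover, $F_n\geqslant0$ on $\mathbb R$ and $F_n\leqslant F$ on $[-1,1]$. We also write $F_\infty'=F'$.

We begin with two elementary convergence lemmas.

\begin{lemma}\label{lem:closed}
Let $G$ be $\Omega$ or $Q_T$. Suppose that $y_j\to y$ a.e. in $G$, that $n_j\to\infty$ in $\mathbb N\cup\{\infty\}$, and that $F'_{n_j}(y_j)$ is bounded in $L^2(G)$. Then $|y|<1$ a.e., and $F'_{n_j}(y_j)\to F'(y)$ a.e. and weakly in $L^2(G)$.
\end{lemma}

\begin{proof}
The map $F':\mathbb R\to[-\infty,\infty]$ is continuous, so $F'_{n_j}(y_j)\to F'(y)$ a.e. By Fatou's lemma $F'(y)\in L^2(G)$, whence $|y|<1$ a.e. A bounded sequence in $L^2(G)$ that converges a.e. also converges weakly to the same limit.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $z_N$ be bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and let $z_N(t)\rightharpoonup z(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$. Then $z_N\to z$ strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1(\Omega))$.
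\end{lemma}

\begin{proof}
The embedding $L^2(\Omega)\hookrightarrow(H^1(\Omega))'$ is compact. Hence $z_N\to z$ in $(H^1(\Omega))'$ for every $t$, and in $L^2(0,T;(H^1(\Omega))')$ by dominated convergence. This identifies the weak limit in $L^2(0,T;H^1(\Omega))$. The inequality $\|y\|^2\leqslant\|y\|_{H^1}\|y\|_{(H^1)'}$ then gives the strong convergence.
\end{proof}

The next lemma solves one Cahn--Hilliard step with a prescribed transport flux. This is the only nonlinear problem in the construction.

\begin{lemma}\label{lem:CH}
Let $h>0$, $\bm q\in L^2(\Omega)^d$, and $\widetilde m\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}\widetilde m>0$. Let $\psi\in H^1(\Omega)$ with $|\psi|\leqslant1$ and $|\overline\psi|<1$. Then there is a pair $(\phi,\mu)\in\Hn\times H^1(\Omega)$ with $|\phi|<1$ a.e. and $\overline\phi=\overline\psi$ such that
\begin{align}
&(\phi-\psi,\zeta)=h(\bm q-\widetilde m\nabla\mu,\nabla\zeta),\qquad\forall\,\zeta\in H^1(\Omega),\label{step1}\\
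&\mu+c_W\psi=-\Delta\phi+F'(\phi)\qquad\text{a.e. in }\Omega.\label{step2}
\end{align}
For every admissible $p$, this pair satisfies
\begin{align}
&\|\mu\|_{H^1}+\|F'(\phi)\|_{L^p}+\|\phi\|_{W^{2,p}}\leqslant C(1+\|\nabla\mu\|),\label{estLp}\\
&\|\phi\|_{H^2}^2\leqslant C(1+\|\nabla\mu\|\|\nabla\phi\|),\label{estH2}\\
&\|\nabla\phi\|_{L^4}^4\leqslant C\big(1+\|\nabla\mu\|^{4/3}\big),\label{key}
\end{align}
where $C$ depends only on $\Omega$, $W$, $c_W$, $\overline\psi$ and $p$.
\end{lemma}

\begin{proof}
\textit{Minimization.} Let $\mathcal A=\{\varphi\in H^1(\Omega):\overline\varphi=\overline\psi\}$. For $\varphi\in\mathcal A$, the Lax--Milgram theorem gives a unique $w(\varphi)\in H^1(\Omega)$ of mean zero such that $(\varphi,w(\varphi))$ solves \eqref{step1}. The map $w:\mathcal A\to H^1(\Omega)$ is affine and continuous. Hence
\[
I_n(\varphi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+F_n(\varphi)-c_W\psi\varphi+\frac h2\widetilde m|\nabla w(\varphi)|^2\Big)\dd x
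\]
is convex and continuous on $\mathcal A$. By the Poincar\'e--Wirtinger inequality, $I_n(\varphi)\geqslant\frac14\|\nabla\varphi\|^2-C$, so $I_n$ has a minimizer $\phi_n$. Since $I_n(\phi_n)\leqslant I_n(\overline\psi)$ and $F_n(\overline\psi)\leqslant F(\overline\psi)$, the sequence $\phi_n$ is bounded in $H^1(\Omega)$.

If $\eta\in H^1(\Omega)$ has mean zero, then $\dot w=w(\phi_n+\eta)-w(\phi_n)$ satisfies $h(\widetilde m\nabla\dot w,\nabla\zeta)=-(\eta,\zeta)$ for all $\zeta\in H^1(\Omega)$. The derivative of the last term of $I_n$ at $\phi_n$ in the direction $\eta$ is therefore $-(w(\phi_n),\eta)$. With $\mu_n$ equal to $w(\phi_n)$ plus a suitable constant, the Euler--Lagrange equation reads
\begin{equation}\label{EL}
(\nabla\phi_n,\nabla\eta)+(F_n'(\phi_n),\eta)=(\mu_n+c_W\psi,\eta),\qquad\forall\,\eta\in H^1(\Omega).
\end{equation}
In particular, $\phi_n\in\Hn$ and $-\Delta\phi_n+F_n'(\phi_n)=\mu_n+c_W\psi$.

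\smallskip
\textit{Estimates.} Choose $\ell\in\{-1,1\}$ with $\ell\,\overline{\mu_n}=|\overline{\mu_n}|$ and take $\eta=\ell-\phi_n$ in \eqref{EL}. By convexity, $F_n'(s)(\ell-s)\leqslant F_n(\ell)-F_n(s)\leqslant F(\ell)$, so that $(\mu_n+c_W\psi,\ell-\phi_n)\leqslant|\Omega|F(\ell)$. Since
\[
(\mu_n,\ell-\phi_n)\geqslant|\Omega|(1-|\overline\psi|)|\overline{\mu_n}|-(\mu_n-\overline{\mu_n},\phi_n),
\]
the Poincar\'e--Wirtinger inequality yields
\begin{equation}\label{n1}
\|\mu_n\|_{H^1}\leqslant C(1+\|\phi_n\|)(1+\|\nabla\mu_n\|).
\end{equation}
Next take $\eta=|F_n'(\phi_n)|^{p-2}F_n'(\phi_n)$. This is a nondecreasing Lipschitz function of $\phi_n$, so the first term of \eqref{EL} is nonnegative. H\"older's inequality gives
\begin{equation}\label{n2}
\|F_n'(\phi_n)\|_{L^p}\leqslant\|\mu_n+c_W\psi\|_{L^p}.
\end{equation}
Finally, multiply the pointwise equation by $-\Delta\phi_n$. As $(\nabla F_n'(\phi_n),\nabla\phi_n)\geqslant0$, we get $\|\Delta\phi_n\|^2\leqslant(\nabla\mu_n,\nabla\phi_n)-c_W(\psi,\Delta\phi_n)$, and hence
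\begin{equation}\label{n3}
\|\Delta\phi_n\|^2\leqslant2\|\nabla\mu_n\|\|\nabla\phi_n\|+c_W^2|\Omega|.
\end{equation}

\smallskip
\textit{The limit $n\to\infty$.} The gradients $\nabla\mu_n=\nabla w(\phi_n)$ are bounded in $L^2$. By \eqref{n1}--\eqref{n3} and \eqref{Neumann}, the sequences $\mu_n$, $F_n'(\phi_n)$ and $\phi_n$ are bounded in $H^1$, $L^2$ and $H^2$, respectively. Along a subsequence, $\overline{\mu_n}$ converges, and $\phi_n\to\phi$ weakly in $\Hn$, strongly in $H^1(\Omega)$ and a.e. By the continuity of $w$, the sequence $\mu_n$ converges strongly in $H^1(\Omega)$ to some $\mu$. Lemma \ref{lem:closed} gives $|\phi|<1$ a.e., and \eqref{step1}--\eqref{step2} follow.

By lower semicontinuity, \eqref{n1}--\eqref{n3} hold for $\phi$, $\mu$ and $F'(\phi)$. Together with $|\phi|<1$, \eqref{step2} and \eqref{Neumann}, they give \eqref{estLp} and \eqref{estH2}. By \eqref{GN},
\[
\|\nabla\phi\|^4\leqslant|\Omega|\|\nabla\phi\|_{L^4}^4\leqslant C\|\phi\|_{H^2}^2 .
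\]
Thus \eqref{estH2} implies $\|\phi\|_{H^2}^2\leqslant C(1+\|\nabla\mu\|\|\phi\|_{H^2}^{1/2})$. Young's inequality turns this into $\|\phi\|_{H^2}^2\leqslant C(1+\|\nabla\mu\|^{4/3})$, which proves \eqref{key}.
\end{proof}

\subsection{The decoupled time-discretization scheme}

Fix a function $\Theta\in H^1(\Omega)$ with trace $\thb$. Fix also a sequence $\{\bv_j\}\subset\Cs$ that is dense in $\Cs$ for the norm of $C^1(\overline\Omega)$, and hence dense in $\Hs$. For a positive integer $N$, set
\[
h=\frac1N,\qquad\bm V_N=\operatorname{span}\{\bv_1,\dots,\bv_N\}.
\]
On the rectangle $[-1,1]\times[\theta_*,\theta^*]$, the functions $\rho,\nu,m,\kappa,\lambda,\fb$ are bounded, and the first four have positive lower bounds $\underline\rho,\underline\nu,\underline m,\underline\kappa$. From now on, constants may depend on the data and on $p$, but not on $N$, on the step number $k$ or on time.

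We start from $(\bu^0,\phi^0,\theta^0)=(\bu_0,\phi_0,\theta_0)$. Suppose that $(\bu^k,\phi^k,\theta^k)\in\Hs\times H^1(\Omega)\times L^\infty(\Omega)$ satisfies
\begin{equation}\label{induct}
|\phi^k|\leqslant1,\qquad\overline{\phi^k}=\overline{\phi_0},\qquad\theta_*\leqslant\theta^k\leqslant\theta^*.
\end{equation}
Let $\rho^k,\nu^k,m^k,\kappa^k,\lambda^k,\fb^k$ denote the coefficients evaluated at $(\phi^k,\theta^k)$. We determine
\[
(\phi,\mu)=(\phi^{k+1},\mu^{k+1})\in\Hn\times H^1(\Omega),\quad\bu=\bu^{k+1}\in\bm V_N,\quad\theta=\theta^{k+1}\in\Theta+H_0^1(\Omega),
\]
in this order, from
\begin{align}
&(\phi-\phi^k,\zeta)=h(\phi^k\bu^k-m^k\nabla\mu,\nabla\zeta),\label{dphi}\\
&\mu+c_W\phi^k=-\Delta\phi+F'(\phi),\label{dmu}\\
&(\rho(\phi)\bu-\rho^k\bu^k,\bv)=h\big(\bu\otimes\bM-2\nu^kD\bu+\lambda^k\nabla\phi\otimes\nabla\phi,\nabla\bv\big)+h(\fb^k,\bv),\label{du}\\
&(\theta-\theta^k,\xi)=h(\theta\bu-\kappa^k\nabla\theta,\nabla\xi),\label{dtheta}
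\end{align}
for all $\zeta\in H^1(\Omega)$, $\bv\in\bm V_N$ and $\xi\in H_0^1(\Omega)$. The total mass flux
\[
\bM=\bM^{k+1}=\rho^k\bu^k-\frac{\rho_2-\rho_1}{2}m^k\nabla\mu\in L^2(\Omega)^d
\]
is known once \eqref{dphi}--\eqref{dmu} is solved, so \eqref{du} is linear in $\bu$. Recalling \eqref{energies}, we write $E^k=E(\phi^k)$ and $K^k=K(\bu^k,\phi^k)$.

\begin{proposition}\label{prop}
Problem \eqref{dphi}--\eqref{dtheta} has a solution that satisfies \eqref{induct} at the step $k+1$, the estimates \eqref{estLp}--\eqref{key}, and
\begin{align}
&E^{k+1}-E^k+\frac{\underline m}{2}h\|\nabla\mu\|^2\leqslant\frac{h}{2\underline m}\|\bu^k\|^2,\label{eE}\\
&K^{k+1}-K^k+\frac{\underline\nu}{2}h\|\nabla\bu\|^2\leqslant Ch\big(1+\|\nabla\mu\|^{4/3}\big),\label{eK}\\
&\|\theta-\Theta\|^2-\|\theta^k-\Theta\|^2+\underline\kappa h\|\nabla(\theta-\Theta)\|^2\leqslant Ch(1+\|\bu\|^2).\label{eT}
\end{align}
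\end{proposition}

\begin{proof}
\textbf{Part A. The phase field.} Apply Lemma \ref{lem:CH} with $\psi=\phi^k$, $\bm q=\phi^k\bu^k$ and $\widetilde m=m^k$. Multiply \eqref{dmu} by $\phi-\phi^k$ and use the convexity of $F$ and of the square. Then take $\zeta=\mu$ in \eqref{dphi}. This gives
\[
E^{k+1}-E^k\leqslant(\mu,\phi-\phi^k)\leqslant h\|\bu^k\|\|\nabla\mu\|-\underline mh\|\nabla\mu\|^2,
\]
and \eqref{eE} follows from Young's inequality.

\smallskip
\textbf{Part B. The velocity.} Since $\rho$ is affine and $(\bu^k,\nabla\zeta)=0$, equation \eqref{dphi} implies the mass balance $(\rho(\phi)-\rho^k,\zeta)=h(\bM,\nabla\zeta)$. The choice $\zeta=\frac12|\bv|^2$ with $\bv\in\bm V_N$ yields
\[
h(\bv\otimes\bM,\nabla\bv)=\frac12\big(\rho(\phi)-\rho^k,|\bv|^2\big).
\]
Consequently, the bilinear form $B(\bu,\bv)=(\rho(\phi)\bu,\bv)-h(\bu\otimes\bM-2\nu^kD\bu,\nabla\bv)$ of equation \eqref{du} satisfies, by \eqref{Korn},
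\[
B(\bv,\bv)\geqslant\frac12\big(\rho(\phi)+\rho^k,|\bv|^2\big)+\underline\nu h\|\nabla\bv\|^2 .
\]
So $B$ is positive definite on the finite-dimensional space $\bm V_N$, and \eqref{du} has a unique solution. Take $\bv=\bu$ and use $(\rho^k\bu^k,\bu)\leqslant K^k+\frac12(\rho^k,|\bu|^2)$ to find
\[
K^{k+1}-K^k+\underline\nu h\|\nabla\bu\|^2\leqslant Ch\big(1+\|\nabla\phi\|_{L^4}^2\big)\|\nabla\bu\|.
\]
Young's inequality and \eqref{key} give \eqref{eK}.

\smallskip
\textbf{Part C. The temperature.} The field $\bu$ is bounded, and $(\xi\bu,\nabla\xi)=0$ for $\xi\in H_0^1(\Omega)$. The Lax--Milgram theorem therefore provides a unique solution $\theta\in\Theta+H_0^1(\Omega)$ of \eqref{dtheta}. For $\xi=(\theta-\theta^*)^+\in H_0^1(\Omega)$ we have $(\theta\bu,\nabla\xi)=((\xi+\theta^*)\bu,\nabla\xi)=0$. Hence
\[
\|\xi\|^2+\underline\kappa h\|\nabla\xi\|^2\leqslant(\theta^k-\theta^*,\xi)\leqslant0,
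\]
that is, $\theta\leqslant\theta^*$. In the same way $\theta\geqslant\theta_*$. Now take $\xi=\theta-\Theta$. Since $\|\theta\bu-\kappa^k\nabla\Theta\|\leqslant C(1+\|\bu\|)$, Young's inequality gives \eqref{eT}.
\end{proof}

\subsection{Existence of weak solutions to the continuous problem}

We now prove Theorem \ref{main}. By Proposition \ref{prop}, the discrete solutions exist for all $k$ and $N$.

\medskip
\textbf{Step 1. Uniform estimates.} With $\gamma=\underline\nu/(4C_P^2)$, define
\[
\mathcal L^k=K^k+2\underline m\gamma E^k+\gamma h\|\bu^k\|^2,\qquad
\mathcal D^{k+1}=\|\nabla\bu^{k+1}\|^2+\|\nabla\mu^{k+1}\|^2 .
\]
Add $2\underline m\gamma$ times \eqref{eE} to \eqref{eK}. As $\gamma\|\bu^{k+1}\|^2\leqslant\frac{\underline\nu}{4}\|\nabla\bu^{k+1}\|^2$, we obtain
\[
\mathcal L^{k+1}-\mathcal L^k+\frac{\underline\nu}{4}h\|\nabla\bu^{k+1}\|^2+\underline m^2\gamma h\|\nabla\mu^{k+1}\|^2\leqslant Ch\big(1+\|\nabla\mu^{k+1}\|^{4/3}\big).
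\]
By Young's inequality, there are $c_1,C_1>0$ such that
\begin{equation}\label{Lyap}
\mathcal L^{k+1}-\mathcal L^k\leqslant h\big(C_1-c_1\mathcal D^{k+1}\big).
\end{equation}
Since $W$ is bounded on $[-1,1]$, \eqref{Korn} and \eqref{key} also give $\mathcal L^{k+1}\leqslant C_2(1+\mathcal D^{k+1})$. If $\mathcal D^{k+1}\geqslant C_1/c_1$, then $\mathcal L^{k+1}\leqslant\mathcal L^k$. Otherwise $\mathcal L^{k+1}\leqslant C_2(1+C_1/c_1)$. By induction,
\[
\frac{\underline\rho}{2}\|\bu^k\|^2+\underline m\gamma\|\nabla\phi^k\|^2-C\leqslant\mathcal L^k\leqslant\max\big\{\mathcal L^0,\,C_2(1+C_1/c_1)\big\}\leqslant C,\qquad\forall\,k\geqslant0.
\]

For any of the discrete quantities $f^k$, let $f_N(t)=f^k$ for $t\in((k-1)h,kh]$, and let $f_N^-(t)=f_N(t-h)$. In particular, $\bu_N,\phi_N,\theta_N$ equal the initial data on $(-h,0]$. Sum \eqref{Lyap} and \eqref{eT} over the at most $N+1$ steps that meet $(t,t+1)$, and then use \eqref{estLp} and \eqref{estH2}. For all $t\geqslant0$, we get
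\begin{align}
&\|\bu_N(t)\|+\|\phi_N(t)\|_{H^1}\leqslant C,\qquad|\phi_N(t)|\leqslant1,\qquad\theta_*\leqslant\theta_N(t)\leqslant\theta^*,\label{B1}\\
&\int_t^{t+1}\Big(\|\nabla\bu_N\|^2+\|\mu_N\|_{H^1}^2+\|\theta_N\|_{H^1}^2\notag\\
&\hspace{6em}+\|\phi_N\|_{H^2}^4+\|\phi_N\|_{W^{2,p}}^2+\|F'(\phi_N)\|_{L^p}^2\Big)\dd s\leqslant C.\label{B2}
\end{align}

\medskip
\textbf{Step 2. Compactness.} For $t\geqslant0$, put $t_N=h\lceil t/h\rceil$. Summation of \eqref{dphi}, \eqref{du} and \eqref{dtheta} gives
\begin{align}
(\phi_N(t)-\phi_0,\zeta)&=\int_0^{t_N}(\phi_N^-\bu_N^--m_N^-\nabla\mu_N,\nabla\zeta)\dd s,\label{Iphi}\\
(\rho_N(t)\bu_N(t)-\rho(\phi_0)\bu_0,\bv)&=\int_0^{t_N}\Big[(\mathbf S_N,\nabla\bv)+\big((\fb)_N^-,\bv\big)\Big]\dd s,\label{Iu}\\
(\theta_N(t)-\theta_0,\xi)&=\int_0^{t_N}(\theta_N\bu_N-\kappa_N^-\nabla\theta_N,\nabla\xi)\dd s,\label{Itheta}
\end{align}
for $\zeta\in H^1(\Omega)$, $\bv\in\bm V_N$ and $\xi\in H_0^1(\Omega)$, where
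\[
\mathbf S_N=\bu_N\otimes\bM_N-2\nu_N^-D\bu_N+\lambda_N^-\nabla\phi_N\otimes\nabla\phi_N .
\]
By \eqref{B1}, $\|\mathbf S_N\|_{L^1}\leqslant C(1+\|\nabla\mu_N\|+\|\nabla\bu_N\|)$. So, for fixed test functions, all three integrands are bounded in $L^2(0,T)$ for every $T$. In particular, replacing $t_N$ by $t$ changes the integrals by $O(h^{1/2})$.

Let $\bv$ run through $\{\bv_j\}$, and let $\zeta,\xi$ run through a countable subset of $C_0^\infty(\Omega)$ that is dense in $L^2(\Omega)$. By a diagonal argument, we pass to a subsequence along which these countably many integrands converge weakly in $L^2(0,T)$ for every $T$. Then
\[
(\phi_N(t),\zeta),\qquad(\rho_N(t)\bu_N(t),\bv),\qquad(\theta_N(t),\xi)
\]
converge for every $t\geqslant0$, and their limits are continuous in $t$. By \eqref{B1} and density, both statements extend to all $\zeta,\xi\in L^2(\Omega)$ and $\bv\in\Hs$.

It follows that $\phi_N(t)\rightharpoonup\phi(t)$ and $\theta_N(t)\rightharpoonup\theta(t)$ in $L^2(\Omega)$ for every $t$, with $\phi,\theta\in C_w([0,\infty);L^2(\Omega))$. The $H^1$-bound in \eqref{B1} improves this to $\phi_N(t)\to\phi(t)$ strongly in $L^2(\Omega)$, and
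\[
\phi\in C_w([0,\infty);H^1(\Omega))\subset C([0,\infty);L^2(\Omega)).
\]
Since $|\phi_N|\leqslant1$, we deduce that $\rho_N(t)\bv\to\rho(\phi(t))\bv$ in $L^2$ for each $\bv\in\Hs$. Every weak cluster point $\bm z\in\Hs$ of $\bu_N(t)$ therefore satisfies
\[
(\rho(\phi(t))\bm z,\bv)=\lim_{N\to\infty}(\rho_N(t)\bu_N(t),\bv),\qquad\forall\,\bv\in\Hs .
\]
As $\rho\geqslant\underline\rho>0$, this determines $\bm z=:\bu(t)$ uniquely, and so $\bu_N(t)\rightharpoonup\bu(t)$. The right-hand side is continuous in $t$. The same reasoning, applied to $\bu(s_i)$ with $s_i\to t$, thus shows that $\bu\in C_w([0,\infty);\Hs)$. The initial conditions \eqref{IC} hold, because they hold for every $N$.

Lemma \ref{lem:compact} now gives, for every $T$,
\begin{equation}\label{strong}
(\bu_N,\phi_N,\theta_N)\to(\bu,\phi,\theta)\quad\text{strongly in }L^2(Q_T)\text{ and weakly in }L^2(0,T;H^1(\Omega)).
\end{equation}
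The delayed functions $\bu_N^-,\phi_N^-,\theta_N^-$ have the same strong limits in $L^2(Q_T)$, by \eqref{B1} and the continuity of translations in $L^2$. By \eqref{B2}, $\phi_N\rightharpoonup\phi$ in $L^4(0,T;\Hn)$. The inequality $\|\nabla y\|^2\leqslant\|y\|\|\Delta y\|$ on $\Hn$ then gives
\begin{equation}\label{stronggrad}
\nabla\phi_N\to\nabla\phi\quad\text{strongly in }L^2(Q_T).
\end{equation}
After a further diagonal extraction, $\phi_N,\phi_N^-,\theta_N,\theta_N^-$ converge a.e. in $\Omega\times(0,\infty)$, and $\mu_N\rightharpoonup\mu$ in $L^2(0,T;H^1(\Omega))$ for every $T$.

\medskip
\textbf{Step 3. Passage to the limit as $N\to\infty$.} By Lemma \ref{lem:closed}, $|\phi|<1$ a.e. and $F'(\phi_N)\rightharpoonup F'(\phi)$ in $L^2(Q_T)$. Hence \eqref{dmu} becomes \eqref{MU}. The bounds \eqref{B1}--\eqref{B2} pass to the limit by lower semicontinuity. This gives \eqref{maxp} and all the Lebesgue-in-time bounds of the theorem. Moreover, $\bu(t)\in\Vs$ and $\theta(t)-\Theta\in H_0^1(\Omega)$ for a.e. $t$, by \eqref{strong}.

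All coefficients in \eqref{Iphi}--\eqref{Itheta} are uniformly bounded and converge a.e. Multiplication by them preserves both weak and strong convergence in $L^2(Q_T)$. In particular, $\bM_N\rightharpoonup\rho(\phi)\bu+\bJ$ in $L^2(Q_T)$, and the fluxes in \eqref{Iphi} and \eqref{Itheta} converge weakly in $L^2(Q_T)$ to $\phi\bu-m(\phi,\theta)\nabla\mu$ and $\theta\bu-\kappa(\phi,\theta)\nabla\theta$. By \eqref{strong} and \eqref{stronggrad}, each quadratic term of $\mathbf S_N$ has a strongly convergent factor, so that
\[
\mathbf S_N\rightharpoonup\mathbf S:=\bu\otimes(\rho(\phi)\bu+\bJ)-2\nu(\phi,\theta)D\bu+\lambda(\theta)\nabla\phi\otimes\nabla\phi\quad\text{in }L^1(Q_T).
\]
We conclude that, for every $t\geqslant0$,
\begin{align}
(\phi(t)-\phi_0,\zeta)&=\int_0^t(\phi\bu-m(\phi,\theta)\nabla\mu,\nabla\zeta)\dd s,\label{Lphi}\\
(\rho(\phi(t))\bu(t)-\rho(\phi_0)\bu_0,\bv)&=\int_0^t\big[(\mathbf S,\nabla\bv)+(\fb(\phi,\theta),\bv)\big]\dd s,\label{Lu}\\
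(\theta(t)-\theta_0,\xi)&=\int_0^t(\theta\bu-\kappa(\phi,\theta)\nabla\theta,\nabla\xi)\dd s,\label{Ltheta}
\end{align}
for all $\zeta\in H^1(\Omega)$, $\xi\in H_0^1(\Omega)$ and $\bv\in\{\bv_j\}$. By density in the $C^1$-norm, \eqref{Lu} holds for all $\bv\in\Cs$.

The fluxes in \eqref{Lphi} and \eqref{Ltheta} belong to $L^2_{\uloc}([0,\infty);L^2(\Omega)^d)$. This gives the asserted regularity of $\partial_t\phi$ and $\partial_t\theta$. In addition, $\theta-\Theta$ lies in $L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))\subset C([0,T];L^2(\Omega))$.

It remains to put the equations in the form stated in the theorem. For a.e. $t$ and all $\bv\in\Cs$, integration by parts and \eqref{MU} give
\[
(\nabla\phi\otimes\nabla\phi,\nabla\bv)=-(\Delta\phi\nabla\phi,\bv)=(\mu\nabla\phi,\bv)-(W'(\phi)\nabla\phi,\bv).
\]
The last term vanishes. Indeed, $(F_n'(\phi)-c_W\phi)\nabla\phi$ is the gradient of an $H^1$-function, and it converges to $W'(\phi)\nabla\phi$ in $L^1(\Omega)$ by dominated convergence. Thus
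\[
(\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\bv)=\lambda_0a(\mu\nabla\phi,\bv)-\lambda_0b(\theta\nabla\phi\otimes\nabla\phi,\nabla\bv).
\]
Finally, given time-dependent test functions as in the theorem, insert $\partial_t\zeta(t)$, $\partial_t\bv(t)$ and $\partial_t\xi(t)$ into \eqref{Lphi}--\eqref{Ltheta} at time $t$, and integrate over $t\in(0,\infty)$. Fubini's theorem yields \eqref{weaku}--\eqref{weaktheta}. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ADG}
H. Abels, D. Depner, and H. Garcke,
{\it Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities,}
J. Math. Fluid Mech., 15 (2013), 453--480.

\bibitem{AGG}
H. Abels, H. Garcke, and G. Gr\"un,
{\it Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities,}
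Math. Models Methods Appl. Sci., 22 (2012), 1150013.

\bibitem{AW}
H. Abels and M. Wilke,
{\it Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy,}
Nonlinear Anal., 67 (2007), 3176--3193.

\bibitem{AMW}
D. M. Anderson, G. B. McFadden, and A. A. Wheeler,
{\it Diffuse-interface methods in fluid mechanics,}
Annu. Rev. Fluid Mech., 30 (1998), 139--165.

\bibitem{BS}
H. Brezis and W. A. Strauss,
{\it Semi-linear second-order elliptic equations in $L^1$,}
J. Math. Soc. Japan, 25 (1973), 565--590.

\bibitem{Chen}
L.-X. Chen,
{\it Global well-posedness for a two-dimensional Navier--Stokes--Cahn--Hilliard--Boussinesq system with singular potential,}
Commun. Math. Sci., 23 (2025), 509--540.

\bibitem{CW}
L.-X. Chen and H. Wu,
{\it Global weak solutions of a Navier--Stokes--Cahn--Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects,}
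Adv. Differential Equations, 31 (2026), 989--1046. arXiv:2603.07118.

\bibitem{ES}
C. M. Elliott and A. M. Stuart,
{\it The global dynamics of discrete semilinear parabolic equations,}
SIAM J. Numer. Anal., 30 (1993), 1622--1663.

\bibitem{Eyre}
D. J. Eyre,
{\it Unconditionally gradient stable time marching the Cahn--Hilliard equation,}
Mater. Res. Soc. Symp. Proc., 529 (1998), 39--46.

\bibitem{Giorgini}
A. Giorgini,
{\it Well-posedness of the two-dimensional Abels--Garcke--Gr\"un model for two-phase flows with unmatched densities,}
Calc. Var. Partial Differential Equations, 60 (2021), 100.

\bibitem{GGW}
A. Giorgini, M. Grasselli, and H. Wu,
{\it The Cahn--Hilliard--Hele--Shaw system with singular potential,}
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 35 (2018), 1079--1118.

\bibitem{Grisvard}
P. Grisvard,
{\it Elliptic Problems in Nonsmooth Domains,}
Pitman, Boston, 1985.

\bibitem{GGM}
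G. Gr\"un, F. Guill\'en-Gonz\'alez, and S. Metzger,
{\it On fully decoupled, convergent schemes for diffuse interface models for two-phase flow with general mass densities,}
Commun. Comput. Phys., 19 (2016), 1473--1502.

\bibitem{GK}
G. Gr\"un and F. Klingbeil,
{\it Two-phase flow with mass density contrast: stable schemes for a thermodynamic consistent and frame-indifferent diffuse-interface model,}
J. Comput. Phys., 257 (2014), 708--725.

\bibitem{GT}
F. Guill\'en-Gonz\'alez and G. Tierra,
{\it Splitting schemes for a Navier--Stokes--Cahn--Hilliard model for two fluids with different densities,}
J. Comput. Math., 32 (2014), 643--664.

\bibitem{GLW}
Z. Guo, P. Lin, and Y. Wang,
{\it Continuous finite element schemes for a phase field model in two-layer fluid B\'enard--Marangoni convection computations,}
Comput. Phys. Commun., 185 (2014), 63--78.

\bibitem{Hopf}
E. Hopf,
{\it \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen,}
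Math. Nachr., 4 (1951), 213--231.

\bibitem{KNP}
N. Kenmochi, M. Niezg\'odka, and I. Paw{\l}ow,
{\it Subdifferential operator approach to the Cahn--Hilliard equation with constraint,}
J. Differential Equations, 117 (1995), 320--356.

\bibitem{LB}
S. A. Lorca and J. L. Boldrini,
{\it Stationary solutions for generalized Boussinesq models,}
J. Differential Equations, 124 (1996), 389--406.

\bibitem{Minjeaud}
S. Minjeaud,
{\it An unconditionally stable uncoupled scheme for a triphasic Cahn--Hilliard/Navier--Stokes model,}
Numer. Methods Partial Differential Equations, 29 (2013), 584--618.

\bibitem{MZ}
A. Miranville and S. Zelik,
{\it Robust exponential attractors for Cahn--Hilliard type equations with singular potentials,}
Math. Methods Appl. Sci., 27 (2004), 545--582.

\bibitem{Nirenberg}
L. Nirenberg,
{\it On elliptic partial differential equations,}
Ann. Scuola Norm. Sup. Pisa (3), 13 (1959), 115--162.

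\bibitem{Stange}
J. Stange,
{\it On a bulk-surface Navier--Stokes--Cahn--Hilliard model: Existence of weak solutions and asymptotic limits,}
preprint, 2026. arXiv:2608.24647.

\bibitem{SLX}
P. Sun, C. Liu, and J. Xu,
{\it Phase field model of thermo-induced Marangoni effects in mixtures and its numerical simulations with a mixed finite element method,}
Commun. Comput. Phys., 6 (2009), 1095--1119.

\bibitem{Wu}
H. Wu,
{\it Well-posedness of a diffuse-interface model for two-phase incompressible flows with thermo-induced Marangoni effect,}
European J. Appl. Math., 28 (2017), 380--434.

\bibitem{WX}
H. Wu and X. Xu,
{\it Analysis of a diffuse-interface model for binary viscous incompressible fluids with thermo-induced Marangoni effects,}
Commun. Math. Sci., 11 (2013), 603--633.

\end{thebibliography}
\end{document}
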